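\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\Hh}{\mathcal H^1}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\Le}{|\log\eps|}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{Nonlocal renormalised energy and the optimal regime for boundary vortices in thin films with Dzyaloshinskii-Moriya interaction}
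\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional micromagnetic energy with Dzyaloshinskii-Moriya interaction in a film of thickness $h$ and exchange length $\eta$. Its second order $\Gamma$-expansion in terms of boundary vortices was known when $\lambda=h/\eta^2\ll 1/\log|\log h|$ and seven entries of the interaction tensor are negligible. We prove the expansion for a general tensor and for all bounded $\lambda$. This includes the critical regime $\eta^2\sim h$, where the renormalised energy is nonlocal. We then determine the minimal energy up to $o(1)$ for $\lambda\ll\log|\log h|\,\log\log|\log h|$, and show that this is exactly the threshold at which boundary vortices cease to account for the leading order of the energy.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded, simply connected $C^{1,1}$ domain, with outer normal $\nu$, tangent $\tau=i\nu$ and curvature $\kappa$ (we identify $\R^2$ with $\mathbb C$). In units of its lateral size, a ferromagnetic film occupies $\Omega_h=\Omega\times(0,h)$ and has exchange length $\eta$. The rescaled energy of a magnetization $m=(m',m_3)\in H^1(\Omega_h,\mathbb S^2)$ is
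\[
\E_h(m)=\frac1h\int_{\Omega_h}\Big(|\nabla m|^2+\sum_{j=1}^3D_j\cdot\partial_jm\wedge m\Big)dx+S_h(m),
\qquad S_h(m)=\frac1{h\eta^2}\int_{\R^3}|\nabla u|^2dx,
\]
where $\Delta u=\dv(m\one_{\Omega_h})$ in $\R^3$. The three terms are the exchange energy, the Dzyaloshinskii-Moriya interaction (DMI) with vectors $D_j=(D_{j1},D_{j2},D_{j3})$, and the stray-field energy. This is the model of Ignat and L'Official \cite{IL}; in their notation, $D=\widehat D/\eta^2$ and $\E_h=\Le E_h$. We write $\overline m$ for the $x_3$-average of $m$, and $\|\cdot\|_h$ for the norm of $L^2(\Omega_h,dx/h)$.

\subsection{Thin-film regime}

The parameters $\eta$ and $D$ depend on $h$, which tends to $0$ along a sequence. We write $a\ll b$ if $a/b\to0$, and set
\[
\lambda=\frac h{\eta^2},\qquad \eps=\frac1{\lambda|\log h|},\qquad \Lambda=\frac{\lambda}{\log(2+\lambda)},\qquad
\delta^h=\tfrac12(D_{13},D_{23}),\qquad \omega^h=\tfrac12D_3 .
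\]
Here $\eps$ is the core size of a boundary vortex, and $\Lambda$ is the order of the energy of a N\'eel wall. \textbf{Throughout the paper we assume}
\begin{equation}\label{R}
1\ll\log\frac1\eps\ll|\log h|,\qquad \sum_{j,k=1}^2|D_{jk}|\ll\eta^{-1/2},\qquad |\delta^h|+|\omega^h|\ll\Le^{1/2}.
\end{equation}
The first condition says that boundary vortices have small cores and are much cheaper than interior vortices. It gives $\eta^2=h^{1+o(1)}$, and $h^\alpha\eps^{-n}\to0$ for all $\alpha,n>0$. For results at the second order we also assume, with no rate,
\begin{equation}\label{D}
\delta^h\to\delta\in\R^2,\qquad\omega^h\to\omega\in\R^3 .
\end{equation}
In particular, every fixed tensor $D\in\R^{3\times3}$ is allowed.

In \cite[Theorems 1.10--1.12]{IL}, the first order $\Gamma$-limit is obtained for $\lambda\ll1$. The second order limit is obtained for
\begin{equation}\label{old}
\lambda\ll\frac1{\log|\log h|},\qquad |\delta^h-\delta|+|\omega^h|+\sum_{j,k=1}^2|D_{jk}|\ll\Le^{-1/2}.
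\end{equation}
Our aim is to find the optimal range of $\lambda$ at both orders.

\subsection{The renormalised energy}

The global Jacobian of $v\in H^1(\Omega,\R^2)$, introduced in \cite{IK21}, acts on Lipschitz functions by $\langle\J(v),\zeta\rangle=-\int_\Omega v\wedge\nabla v\cdot\nabla^\perp\zeta$. Convergence of Jacobians refers to $\|J\|_*=\sup_{|\nabla\zeta|\le1}\langle J,\zeta\rangle$.

A \emph{configuration} $(a,d)$ consists of distinct points $a_1,\dots,a_N\in\dO$ and nonzero integers $d_j$ with $\sum d_j=2$. It is \emph{simple} if all $|d_j|=1$. A simple configuration with $N=2$ is a \emph{pair}, and we then omit $d$. Put
\[
J_{a,d}=-\kappa\,\Hh\llcorner\dO+\pi\sum_jd_j\boldsymbol\delta_{a_j}.
\]
A \emph{boundary lifting} of $(a,d)$ is a function $\f_0\in BV(\dO)$ with $e^{i\f_0}\cdot\nu=0$ and $\partial_\tau\f_0=-J_{a,d}$. It is unique modulo $\pi\Z$. Its harmonic extension $\f_*$ belongs to $W^{1,q}(\Omega)$ for $q<2$. For simple configurations, the renormalised energy and the core constant of \cite{IK21} are
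\[
W_\Omega(a,d)=\lim_{r\to0}\Big(\int_{\Omega\setminus\bigcup_jB_r(a_j)}|\nabla\f_*|^2-N\pi\log\frac1r\Big),\qquad\gamma_0=\pi\log\frac e{4\pi}.
\]
For a function $f$ on $\Omega$, always extended by zero, let
\[
Q(f)=\frac1{4\pi}\iint\frac{f(x)f(y)}{|x-y|}\,dx\,dy .
\]
By the Hardy-Littlewood-Sobolev inequality, $0\le Q(f)\le C\|f\|_{4/3}^2$.

\begin{definition}
For a simple configuration $(a,d)$ and $\psi\in H^1_0(\Omega)$, set $V=e^{i(\f_*+\psi)}$ and
\[
\W_\lambda(a,d,\psi)=W_\Omega(a,d)+\int_\Omega\Big(|\nabla\psi|^2-2\delta\cdot\nabla\f_*-|\omega\wedge(V,0)|^2\Big)dx+\lambda\,Q(\dv V).
\]
We denote by $w(\lambda)$ the infimum of $\W_\lambda$ over all pairs and all $\psi\in H_0^1(\Omega)$.
\end{definition}

The value of $\W_\lambda$ does not depend on the choice of $\f_0$. For $\lambda=0$, $\omega=0$ and $\psi=0$, it is the energy $W^\delta_\Omega$ of \cite{IL}. The factor $Q(\dv V)$ never vanishes, by Lemma \ref{flow} below.

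\subsection{Gamma-convergence of the three-dimensional energy}

\begin{theorem}[First order]\label{T1}
Assume \eqref{R}.
\begin{itemize}
\item[(i)] \textbf{Compactness and lower bound.} Let $\E_h(m_h)\le C\Le$. For a subsequence, there are a configuration $(a,d)$ and a boundary lifting $\f_0$ such that $\J(\overline m_h')\to J_{a,d}$, $\overline m_h\to(e^{i\f_0},0)$ in $L^2(\dO)$, and
\[
\liminf_{h\to0}\E_h(m_h)/\Le\ge\pi\sum_j|d_j|.
\]
\item[(ii)] \textbf{Upper bound.} Assume moreover
\begin{equation}\label{opt}
\Lambda\ll\Le,\qquad\text{or equivalently}\qquad\lambda\ll\log|\log h|\,\log\log|\log h| .
\end{equation}
For every configuration there are $m_h$ with $\J(\overline m'_h)\to J_{a,d}$ and $\E_h(m_h)/\Le\to\pi\sum_j|d_j|$.
\end{itemize}
\end{theorem}

\begin{theorem}[Second order]\label{T2}
Assume \eqref{R}, \eqref{D} and $\lambda\to\lambda_0\in[0,\infty)$.
\begin{itemize}
\item[(i)] \textbf{Compactness and lower bound.} Let $\J(\overline m_h')\to J_{a,d}$ and $\E_h(m_h)\le\pi\Le\sum_j|d_j|+C$. Then $(a,d)$ is simple. For a subsequence, there are a boundary lifting and $\psi\in H_0^1(\Omega)$ such that
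\begin{equation}\label{conv}
\|m_h-(e^{i(\f_*+\psi)},0)\|_h\to0
\end{equation}
and
\[
\liminf_{h\to0}\Big(\E_h(m_h)-N\pi\Le-\|\partial_3m_h-\omega^h\wedge m_h\|_h^2\Big)\ge\W_{\lambda_0}(a,d,\psi)+N\gamma_0 .
\]
\item[(ii)] \textbf{Upper bound.} For every simple configuration, every boundary lifting and every $\psi\in H^1_0(\Omega)$, there are $m_h$ satisfying $\J(\overline m_h')\to J_{a,d}$, \eqref{conv} and
\[
\E_h(m_h)-N\pi\Le\to\W_{\lambda_0}(a,d,\psi)+N\gamma_0 .
\]
\end{itemize}
\end{theorem}

It follows in the usual way that $w(\lambda_0)$ is attained, and that minimisers of $\E_h$ converge along subsequences to minimisers of $\W_{\lambda_0}$ among pairs. They also twist across the film: $\|\partial_3m_h-\omega\wedge m_h\|_h\to0$.

\subsection{The minimal energy and optimality of the regime}

The next theorem allows $\lambda\to\infty$. It gives one formula for the minimal energy in the whole range \eqref{opt}.

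\begin{theorem}\label{T3}
Assume \eqref{R} and \eqref{D}.
\begin{itemize}
\item[(i)] \textbf{Expansion.} If \eqref{opt} holds, then
\[
\min\E_h=2\pi\Le+2\gamma_0+w(\lambda)+o(1).
\]
\item[(ii)] \textbf{Growth of $w$.} There are $c,C>0$ such that $c\lambda/\log\lambda\le w(\lambda)\le C\lambda/\log\lambda$ for large $\lambda$.
\item[(iii)] \textbf{Optimality.} If $\lambda\to\infty$, then $\min\E_h-2\pi\Le\to\infty$. If $\liminf\Lambda/\Le>0$, then $\liminf\min\E_h/\Le>2\pi$.
\end{itemize}
\end{theorem}

Thus, under \eqref{R} and \eqref{D}, the first order $\Gamma$-limit is $\pi\sum|d_j|$ if and only if \eqref{opt} holds. The next term of the minimal energy is bounded if and only if $\lambda$ is bounded. We do not determine the limit of $w(\lambda)\log\lambda/\lambda$, and our optimality claims concern $\lambda$ only, not the size of $D$.

\subsection{Related models}

Kohn and Slastikov \cite{KS} treated the regime $\eps\sim1$, and Kurzke \cite{Ku} analysed the boundary vortices of their limit functional. For $D=0$, Ignat and Kurzke \cite{IK23} obtained the first order $\Gamma$-limit for $\lambda\ll1$ and the second order one for $\lambda\log|\log h|\ll1$. Their work rests on the two-dimensional theory of \cite{IK21}, as does ours. The same restrictions on $\lambda$ appear in \cite{IL} and in the work of Awashra and Kurzke \cite{AK} on applied fields. The correction $\psi\in H^1_0(\Omega)$ in the renormalised energy already occurs in \cite{AK}. The critical regime $\lambda\sim1$ without DMI was studied by Moser \cite{Mo}, whose convergence results concern minimisers. That the DMI generates an anisotropy in a thin-film limit was shown, for fixed $\eta$, by Davoli, Di Fratta, Praetorius and Ruggeri \cite{DDPR}.

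The threshold \eqref{opt} is the one suggested by comparing the energies of the individual patterns, see \cite{DKMO,IO11}. Our lower bound for walls uses the flow-line argument of DeSimone, Kn\"upfer and Otto \cite{DKO}, developed further in \cite{IO08,IKn}. Our construction uses the logarithmic tail of the N\'eel wall \cite{Me}; constructions in particular domains appear in \cite{IKn,IO11}. The rearrangement in Proposition \ref{unif} is that of Alberti and Bellettini \cite{AB}.

\subsection{Outline of the paper}

Section 2 is two-dimensional. There we prove an expansion of the local energy that is uniform in the positions of the vortices, and we bound the cost of N\'eel walls from both sides. In Section 3 we reduce $\E_h$ to a nonlocal two-dimensional energy and prove Theorems \ref{T1}--\ref{T3}. The reduction splits the stray field at the length $\eps^3$ and retains its long-range part. The short-range part gives the boundary penalty up to a \emph{relative} error $o(1)$. Such an error only changes $\eps$ by a factor $1+o(1)$, which is invisible at the second order. This is what removes the first restriction in \eqref{old}.

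\section{Two-dimensional reduced model}

For $v\in H^1(\Omega,\R^2)$ and $\f\in H^1(\Omega)$, let
\[
E_{\eps,\tilde\eta}(v)=\int_\Omega\Big(|\nabla v|^2+\frac{(1-|v|^2)^2}{\tilde\eta^2}\Big)+\frac1{2\pi\eps}\int_\dO(v\cdot\nu)^2,\qquad
\G_\eps(\f)=\int_\Omega|\nabla\f|^2+\frac1{2\pi\eps}\int_\dO(e^{i\f}\cdot\nu)^2 .
\]
Let $H\f$ be the harmonic extension of $\f|_\dO$. Then
\begin{equation}\label{split}
\G_\eps(\f)=\G_\eps(H\f)+\int_\Omega|\nabla(\f-H\f)|^2,\qquad\|H\f\|_{L^2(\Omega)}\le C\|\f\|_{L^2(\dO)} .
\end{equation}
Since $\langle\J(e^{i\f}),\zeta\rangle=\int_\dO\f\,\partial_\tau\zeta$, convergence to a boundary lifting in $L^1(\dO)$ implies convergence of the Jacobians to $J_{a,d}$.

\subsection{Approximation and Gamma-convergence for the local energy}

We use two results of Ignat and Kurzke. They are also the case $\delta=0$ of \cite[Theorems 2.4 and 2.6--2.8]{IL}.

\begin{theorem}[{\cite[Theorem 3.1]{IK21}}]\label{A}
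Let $\eps,\tilde\eta\to0$ with $\Le\ll|\log\tilde\eta|$, and let $E_{\eps,\tilde\eta}(v_\eps)\le C\Le$. There are $\alpha,c_0>0$ and $\f_\eps\in H^1(\Omega)$ such that, for small $\eps$, the maps $V_\eps=e^{i\f_\eps}$ satisfy
\[
\|V_\eps-v_\eps\|_{L^2(\Omega)}+\|V_\eps-v_\eps\|_{L^2(\dO)}+\|\J(V_\eps)-\J(v_\eps)\|_*\le\tilde\eta^\alpha,\qquad
\G_\eps(\f_\eps)\le E_{\eps,c_0\tilde\eta}(v_\eps)+o(1).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.2]{IK21}}]\label{B}
Let $\eps\to0$.
\begin{itemize}
\item[(i)] Let $\G_\eps(\f_\eps)\le C\Le$. After adding constants in $\pi\Z$, a subsequence converges in $L^2(\dO)$ to a boundary lifting of a configuration $(a,d)$, and $\liminf\G_\eps(\f_\eps)/\Le\ge\pi\sum|d_j|$.
\item[(ii)] If moreover $\G_\eps(\f_\eps)\le\pi\Le\sum|d_j|+C$, then $(a,d)$ is simple, $\nabla\f_\eps$ is bounded in $L^q(\Omega)$ for $q<2$, and $\liminf(\G_\eps(\f_\eps)-N\pi\Le)\ge W_\Omega(a,d)+N\gamma_0$.
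\item[(iii)] Every boundary lifting of a simple configuration is the $L^2(\dO)$ limit of functions $\f_\eps$ with $\G_\eps(\f_\eps)-N\pi\Le\to W_\Omega(a,d)+N\gamma_0$.
\end{itemize}
\end{theorem}

By \eqref{split} and (ii), the functions in (iii) can be taken harmonic.

\subsection{Uniform estimates in terms of liftings}

When $\lambda\to\infty$, the excess $\G_\eps-2\pi\Le$ may be unbounded, and Theorem \ref{B}(ii) does not apply. This section provides a substitute.

Parametrise $\dO$ by arclength $s\in\R/L\Z$, and write $\tau=e^{iG}$ with $G$ Lipschitz on $\R$ and $G(s+L)=G(s)+2\pi$. In this section $\|\cdot\|$ is the norm of $L^2(0,L)$, $\Delta_z\f=\f(\cdot+z)-\f$, and $I(z)=\|\Delta_z\f\|^2$.

By the Kellogg-Warschawski theorem, a conformal map of $\Omega$ onto the disk extends to a $C^{1,1/2}$ diffeomorphism of the closures. Transporting Douglas' formula from the disk gives
\begin{equation}\label{douglas}
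\int_\Omega|\nabla H\f|^2=\frac1\pi\int_0^{L/2}\!\!\int_0^LA(s,z)\frac{|\Delta_z\f(s)|^2}{z^2}\,ds\,dz,\qquad A\ge c,\quad|A-1|\le Cz^{1/2}.
\end{equation}
We also have
\begin{equation}\label{frac}
\|\nabla H\f\|_{L^{3/2}(\Omega)}^2\le C\int_0^{L/2}I(z)z^{-9/5}dz .
\end{equation}
Indeed, on the disk both the right-hand side and $\int|\nabla H\f|^2(1-|x|)^{1/5}$ are comparable to $\sum|n|^{4/5}|\hat\f(n)|^2$. H\"older's inequality then applies, because $(1-|x|)^{-3/5}$ is integrable. In particular $\|\nabla\f_*\|_{3/2}\le C$ uniformly over all pairs, since for their boundary liftings $I(z)\le Cz$.

\begin{lemma}\label{coer}
There are $c,C>0$, depending only on $\Omega$, such that for small $\eps$ and all $\f\in H^1(\Omega)$,
\[
\G_\eps(\f)\ge2\pi\Le+c\|\nabla\f\|_{L^{3/2}(\Omega)}^2-C .
\]
\end{lemma}

\begin{proof}
By \eqref{split} we may assume that $\f$ is harmonic. On the boundary write $\f-G=\pi k+e$, with $k$ integer-valued and $-\pi/2\le e<\pi/2$. The boundary term of $\G_\eps$ is at least $c\|e\|^2/\eps$.

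Since $k(s+L)=k(s)-2$, we have $\int_0^L\Delta_zk=-2z$. As $k$ takes integer values, we obtain
\begin{equation}\label{Ik}
\|\Delta_zk\|^2\ge\int_0^L|\Delta_zk|\ge2z,\qquad\big|I(z)^{1/2}-\pi\|\Delta_zk\|\big|\le2\|e\|+Cz .
\end{equation}
Hence, for a suitable constant $C_1$,
\[
\widetilde I(z):=I(z)-2\pi^2z+C_1\big(z^{1/2}\|e\|+z^{3/2}\big)\ge0 .
\]
Insert this in \eqref{douglas} for $z>\eps$, using $A\ge\max(c,1-Cz^{1/2})$. The term $2\pi^2z$ gives $2\pi\Le+O(1)$. The negative terms contribute at worst $-C-C\eps^{-1/2}\|e\|$, which the boundary term absorbs up to a constant. Thus
\begin{equation}\label{excess}
\G_\eps(\f)-2\pi\Le+C\ge c\int_0^\eps\frac{I(z)}{z^2}dz+c\int_\eps^{L/2}\frac{\widetilde I(z)}{z^2}dz .
\end{equation}
Since $I(z)\le\widetilde I(z)+2\pi^2z$, the lemma follows from \eqref{frac}.
\end{proof}

\begin{proposition}\label{unif}
Let $\eps\to0$.
\begin{itemize}
\item[(i)] Let $\f_\eps\in H^1(\Omega)$ be harmonic with $\G_\eps(\f_\eps)\le(2\pi+o(1))\Le$. For small $\eps$, there are pairs $a^\eps$ with boundary liftings $\f_0^\eps$ such that $\|\f_\eps-\f_0^\eps\|\le\eps^{1/5}$ and
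\[
\G_\eps(\f_\eps)\ge2\pi\Le+W_\Omega(a^\eps)+2\gamma_0-o(1).
\]
\item[(ii)] Let $a^\eps$ be pairs with $W_\Omega(a^\eps)\le o(\Le)$, and let $\f_0^\eps$ be boundary liftings. For small $\eps$, there are harmonic $\f_\eps\in H^1(\Omega)$ such that $\|\f_\eps-\f_0^\eps\|\le\eps^{1/5}$ and
\[
\G_\eps(\f_\eps)\le2\pi\Le+W_\Omega(a^\eps)+2\gamma_0+o(1).
\]
\end{itemize}
Moreover, $W_\Omega$ is bounded below on pairs.
\end{proposition}

\begin{proof}
Let $T_r(\f)$ be the part of the integral \eqref{douglas} where $z>r$. Except in Step 1, we take $r=\eps^{1/5}$. For $u=\f-G$ set
\[
F(u)=\frac1\pi\int_0^r\frac{\|\Delta_zu\|^2}{z^2}dz+\frac1{2\pi\eps}\int_0^L\sin^2u .
\]
Since $|A-1|\le Cr^{1/2}$ for $z<r$ and $|\Delta_zG|\le Cz$, harmonic functions satisfy
\begin{equation}\label{FT}
\G_\eps(\f)=F(\f-G)+T_r(\f)+o(1)
\end{equation}
whenever $\G_\eps(\f)$ or $F(\f-G)+T_r(\f)$ is $O(\Le)$.

\smallskip
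\emph{Step 1: The long-range part.} Let $\f_0=G+\pi k_0$, where $k_0$ is integer-valued and has two downward unit jumps per period. Let $a_1,a_2$ be the jump points and $\varrho\in[0,L/2]$ their arc distance. For $z\le L/2$ we have $\|\Delta_zk_0\|^2=2z+2(z-\varrho)_+$, and so
\[
\int_0^LA\,|\Delta_z\f_0|^2ds=2\pi^2\big(z+(z-\varrho)_+\big)+O(z^{3/2}).
\]
Integrating in $z$, we find a function $\widetilde W$ on pairs such that, uniformly in $a$ and $0<r\le L/2$,
\begin{align}
T_r(\f_0)&=2\pi\log\frac1r+2\pi\log\frac1{\max(r,\varrho)}+O(1),\label{T1e}\\
T_r(\f_0)&=2\pi\log\frac1r+\widetilde W(a)+O(r^{1/2})\qquad\text{if }r\le\varrho.\label{T2e}
\end{align}
It follows that $\widetilde W$ is continuous and $\widetilde W(a)=2\pi\log(1/\varrho)+O(1)$. Moreover, $T_r^{1/2}$ is a seminorm bounded by $Cr^{-1/2}\|\cdot\|$. Hence, for $r=\eps^{1/5}$,
\begin{equation}\label{T3e}
\|\f-\f_0\|\le\eps^{1/5}\quad\Longrightarrow\quad T_r(\f)=T_r(\f_0)+o(1).
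\end{equation}

\emph{Step 2: The core.} Let $\mathfrak e(R)$ be the infimum of
\[
F_R(U)=\frac1\pi\int_0^R\!\!\int_\R\frac{|\Delta_zU|^2}{z^2}\,ds\,dz+\frac1{2\pi}\int_\R\sin^2U
\]
over $U\colon\R\to[0,\pi]$ equal to $\pi$ near $-\infty$ and to $0$ near $+\infty$. We may restrict to nonincreasing $U$. To see this, let $A_t=\{U>t\}$ and $b_t=\int(\one_{A_t}-\one_{(-\infty,0)})$. Then
\[
\int_\R|\Delta_zU|^2=2\sum_\pm\iint_{0<t'<t<\pi}|A_t\setminus(A_{t'}\pm z)|,\qquad|A_t\setminus(A_{t'}\pm z)|\ge(b_t-b_{t'}\mp z)_+ .
\]
Replacing each $A_t$ by $(-\infty,b_t)$ gives equality in the second relation and preserves $\int\sin^2U$.

For nonincreasing $U$ we have $\int|\Delta_zU|^2\le\pi\int|\Delta_zU|=\pi^2z$. Therefore
\begin{equation}\label{mono}
F_{R'}(U)\le F_R(U)+\pi\log(R'/R)\qquad\text{for }R'\ge R .
\end{equation}
So $\mathfrak e(R)-\pi\log R$ is nonincreasing. Call its limit $\gamma\in[-\infty,\infty)$.

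We claim that every $u\in H^{1/2}_{loc}(\R)$ with $u(s+L)=u(s)-2\pi$ satisfies
\begin{equation}\label{core}
F(u)\ge2\mathfrak e(r/\eps)\ge2\pi\log(r/\eps)+2\gamma .
\end{equation}
By density we may take $u$ continuous. The truncations $u_n=\min(\pi,(u-n\pi)_+)$, $n\in\Z$, satisfy
\[
\sum_n|\Delta_zu_n|^2\le|\Delta_zu|^2,\qquad\sum_n\sin^2u_n=\sin^2u,\qquad u_{n+2}=u_n(\cdot+L).
\]
Summing over even and over odd $n$ gives $F(u)\ge F_{r/\eps}(u_0(\eps\,\cdot))+F_{r/\eps}(u_1(\eps\,\cdot))$. This proves \eqref{core}.

In Steps 3 and 4 we prove the proposition with $\widetilde W$ and $\gamma$ in place of $W_\Omega$ and $\gamma_0$.

\smallskip
\emph{Step 3: Upper bound.} The assumption on $a^\eps$ gives $\varrho\ge\eps^{o(1)}\gg r$. Fix a real number $\gamma'>\gamma$. Choose $R$ and a nonincreasing $U$ with $F_R(U)\le\pi\log R+\gamma'$. Replace the two jumps of $\f_0^\eps-G$ by translates of $U(\cdot/\eps)$, add $G$, and let $\f_\eps$ be the harmonic extension. Then $\|\f_\eps-\f_0^\eps\|^2=O(\eps)$. By \eqref{mono},
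\[
F(\f_\eps-G)=2F_{r/\eps}(U)\le2\pi\log(r/\eps)+2\gamma'.
\]
Now \eqref{FT}, \eqref{T2e} and \eqref{T3e} give $\G_\eps(\f_\eps)\le2\pi\Le+\widetilde W(a^\eps)+2\gamma'+o(1)$. Applying this to a fixed pair and using Lemma \ref{coer}, we see that $\gamma>-\infty$. A diagonal argument with $\gamma'\downarrow\gamma$ gives (ii).

\smallskip
\emph{Step 4: Lower bound.} We use the notation of Lemma \ref{coer} for $\f_\eps$. By \eqref{excess} there is $z\in(\eps^{3/4},\eps^{1/2})$ with $\widetilde I(z)=o(z)$. Also $\|e\|^2\le C\eps\Le=o(z)$. So \eqref{Ik} gives $\int_0^L|\Delta_zk|<3z$. In other words, $\bar k=z^{-1}\int_0^zk(\cdot+y)\,dy$ has variation less than $3$ per period.

By the coarea formula, this variation is the mean over $\theta\in(0,1)$ of the variations of $\lfloor\bar k+\theta\rfloor$. Each of the latter, when finite, is an even integer not less than $2$. Hence it equals $2$ on a set of $\theta$ of measure greater than $1/2$, and so for some $\theta\in(\frac14,\frac34)$. For this $\theta$, the function $k_0=\lfloor\bar k+\theta\rfloor$ is as in Step 1, and $|k_0-k|\le5|\bar k-k|$. By \eqref{Ik} and \eqref{douglas},
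\[
\|\bar k-k\|^2\le\frac1z\int_0^z\|\Delta_yk\|^2dy\le C\big(z\,\G_\eps(\f_\eps)+\|e\|^2+z^2\big)\le C\eps^{1/2}\Le .
\]
Thus $\f_0^\eps=G+\pi k_0$ satisfies $\|\f_\eps-\f_0^\eps\|\le\eps^{1/5}$. By \eqref{FT}, \eqref{T3e} and \eqref{core},
\[
\G_\eps(\f_\eps)\ge2\pi\log(r/\eps)+2\gamma+T_r(\f_0^\eps)-o(1).
\]
The energy bound and \eqref{T1e} force $\varrho>r$. So the jump points form a pair, and \eqref{T2e} gives (i).

\smallskip
\emph{Step 5: Identification of the constants.} Fix a pair $a$. Step 3 and Theorem \ref{B}(ii) give $W_\Omega(a)+2\gamma_0\le\widetilde W(a)+2\gamma$. For the converse, apply Step 4 to the harmonic functions of Theorem \ref{B}(iii). Then $a^\eps\to a$ up to ordering, and $\widetilde W$ is continuous. Hence $W_\Omega+2\gamma_0=\widetilde W+2\gamma$ on pairs, which completes the proof.
\end{proof}

\subsection{The cost of N\'eel walls}

For $v\in W^{1,3/2}(\Omega,\R^2)$, the magnetic charge is
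\[
\mu(v)=\dv(v\one_\Omega)=(\dv v)\one_\Omega-(v\cdot\nu)\,\Hh\llcorner\dO .
\]
With the unitary Fourier transform (kernel $e^{-ix\cdot\xi}/2\pi$), set for $\ell\ge0$
\begin{equation}\label{P}
P_\ell(\mu)=\int_{\R^2}\frac{e^{-\ell|\xi|}}{2|\xi|}|\hat\mu|^2d\xi=\frac1{4\pi}\iint\frac{d\mu(x)\,d\mu(y)}{\sqrt{|x-y|^2+\ell^2}} .
\end{equation}
Then $P_0=Q$, the form $P_\ell$ decreases with $\ell$, and $P_\ell^{1/2}$ is a seminorm. Since $|\hat\mu(v)|\le|\xi||\widehat{v\one_\Omega}|$,
\begin{equation}\label{PL2}
P_\ell(\mu(v))\le\ell^{-1}\|v\|^2_{L^2(\Omega)}.
\end{equation}

\begin{lemma}\label{flow}
There is $c=c(\Omega)>0$ such that, for all $V=e^{i\f}$ with $\f\in W^{1,3/2}(\Omega)$ and all $r\in(0,\frac12)$,
\[
\|V\cdot\nu\|_{L^1(\dO)}+r^{1/3}\|\nabla\f\|_{L^{3/2}(\Omega)}+\big(|\log r|\,P_r(\mu(V))\big)^{1/2}\ge c .
\]
\end{lemma}

\begin{proof}
By density and \eqref{PL2}, we may take $\f\in C^\infty(\R^2)$. Fix $x_0\in\Omega$. The field $iV$ has no zero in the plane, and hence no closed orbit. By the Poincar\'e-Bendixson theorem, its orbit through $x_0$ leaves $\Omega$ in both directions of time. The resulting arc has length $l\ge2\dist(x_0,\dO)$ and cuts $\Omega$ into two Jordan domains. Let $\chi$ be the indicator function of one of them. Then $\|\chi\|_{BV(\R^2)}\le Cl$. As $V$ is a unit normal along the arc, Green's formula gives
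\[
l\le\Big|\int_\Omega\chi\dv V\Big|+\|V\cdot\nu\|_{L^1(\dO)} .
\]
Define $\chi_r$ by $\hat\chi_r=e^{-r^2|\xi|^2}\hat\chi$. Then $0\le\chi_r\le1$ and $\|\chi-\chi_r\|_3^3\le\|\chi-\chi_r\|_1\le Crl$. From $\|\chi(\cdot+y)-\chi\|_2^2\le Cl|y|$ we get $\int_{|\xi|>R}|\hat\chi|^2\le Cl/R$. Summing over dyadic annuli yields
\[
\int|\xi|e^{r|\xi|}|\hat\chi_r|^2d\xi\le Cl|\log r| .
\]
Now write
\[
\int_\Omega\chi\dv V=\int_\Omega(\chi-\chi_r)\dv V+\langle\mu(V),\chi_r\rangle+\int_\dO\chi_r\,V\cdot\nu .
\]
The H\"older and Cauchy-Schwarz inequalities give
\[
l\le2\|V\cdot\nu\|_{L^1(\dO)}+C(rl)^{1/3}\|\nabla\f\|_{3/2}+C\big(l|\log r|P_r(\mu(V))\big)^{1/2}.
\]
We divide by $l$, which is bounded below, and conclude.
\end{proof}

The matching construction works in every domain and for every position of the vortices.

\begin{proposition}\label{walls}
Let $\f_0$ be a boundary lifting of a simple configuration. There are $C,t_0>0$ such that, for $0<\eps\le t\le t_0$, some Lipschitz function $\f$ on $\Omega$ satisfies
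\[
\|\f-\f_0\|_{L^1(\dO)}\le C\eps,\qquad\G_\eps(\f)\le N\pi\Le+Ct^{-4},\qquad Q(\dv e^{i\f})\le\frac C{|\log t|}.
\]
\end{proposition}

\begin{proof}
We start from a divergence-free unit field with finitely many jump lines, and replace each jump by a logarithmic transition. Additional walls parallel to $\dO$ adjust the boundary values. All constants are independent of $\eps$ and $t$.

\smallskip
\emph{Step 1: Geometry.} Let $\rho$ be the signed distance to $\dO$, positive in $\Omega$. Fix $p>0$ so small that the normal coordinates $(s,\rho)$ are bi-Lipschitz for $|\rho|<3p$. Functions on $\dO$ are extended to this collar as functions of $s$. By Sard's theorem, after a translation, no line $\{x_1=np\}$, $n\in\Z$, is tangent to $\dO$. Set
\[
Z=\dist(x_1,2p\Z),\qquad y_{-1}=\frac p\pi\sin\frac{\pi x_1}p,\qquad y_0=\min(\rho,2p)-Z ,
\]
so that $\partial_1Z=\sign y_{-1}$. The choice of the translation has two consequences.

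First, for $0<\rho<2p$,
\begin{equation}\label{nondeg}
\partial_\rho y_0=\tfrac12|\nabla\rho-\nabla Z|^2\ge0,\qquad\text{and}\qquad\partial_\rho y_0\ge c\quad\text{a.e. in }\{|y_0|\le c\}.
\end{equation}
Indeed, consider a closed strip on which $Z=\pm(x_1-2np)$. If $y_0=0$ and $\nabla\rho=\pm e_1$ at a point $x$ of this strip, then the boundary point $x-\rho\nabla\rho$ has abscissa $2np$ and a vertical tangent. This is excluded, and \eqref{nondeg} follows by compactness.

Second, the lines $\{x_1=np\}$ are transversal to $\{\rho=p\}$ as well as to $\dO$. Indeed, a point of tangency with $\{\rho=p\}$ would project to a boundary point with abscissa $(n\pm1)p$ and a vertical tangent. Let $\Sigma$ consist of the points $a_j$ and of the finitely many intersections of these lines with $\dO\cup\{\rho=p\}$.

Place the origin $s=0$ at a point $b\in\dO$ with $Z(b)=0$, and let $g=G|_{[0,L)}$, viewed as a function on $\dO$. Write
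\[
\f_0=g+\pi\sum_{l=1}^Kk_l ,
\]
where $K\ge1$ and each $k_l$ takes values in $\{0,\pm1\}$ and jumps only at points of $\{b,a_1,\dots,a_N\}$. Let $g^t$ and $k_l^t$ be obtained by linear interpolation on the arcs of length $2t$ centred at the jumps.

Let $B$ and $B'$ be the unions of the closed disks centred on $\Sigma$ with radii $Mt$ and $2Mt$. For a large fixed $M$, the following hold in $\Omega\setminus B$:
\begin{itemize}
\item[(a)] the sets $\{|y_0|\le t\}$ and $\{|y_{-1}|\le t\}$ are disjoint;
\item[(b)] where $\rho\le(3K+1)t$, we have $y_0<-t$, and $k_l^t=k_l$ is locally constant;
\item[(c)] where $y_0\le t$, we have $|s|>t$, and hence $g^t=g$.
\end{itemize}
Properties (a) and (b) follow from transversality. For (c), note that $|s|\le t$ gives $Z\le Ct+\rho|\nu_1(b)|$ with $|\nu_1(b)|<1$. So $y_0\le t$ forces $\rho\le Ct$.

\smallskip
\emph{Step 2: The walls.} Define
\[
\beta(y)=\min\Big(1,\frac{(\log(t/|y|))_+}{|\log t|}\Big),\qquad\Theta(y)=(1-\beta(y))\sign y .
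\]
The function $\Theta$ is odd and nondecreasing. It vanishes for $|y|\le t^2$ and equals $\pm1$ for $\pm y\ge t$. With $y_l=\rho-3lt$ for $1\le l\le K$, put
\[
\phi=\frac{1-\Theta(y_0)}2\,g^t-\frac{1+\Theta(y_0)}2\cdot\frac\pi2\,\Theta(y_{-1})+\pi\sum_{l=1}^K\frac{1-\Theta(y_l)}2\,k^t_l .
\]
This function is defined and bounded on all of $\Omega$. It equals $\f_0(s)$ in $\{\rho<2t\}\setminus B$. Moreover $|\nabla\phi|\le C\mathfrak m$, where
\begin{equation}\label{morrey}
\mathfrak m=1+t^{-1}\one_{B'}+\sum_{l=-1}^K\Theta'(y_l),\qquad\mathfrak m\le Ct^{-2},\qquad\int_{\Omega\cap B_r(x)}\mathfrak m\le Cr\quad\text{for all }x,r.
\end{equation}
For the last bound, integrate $\Theta'(y_{-1})$ along horizontal lines and the other terms $\Theta'(y_l)$ along normals, using \eqref{nondeg} and $\int\Theta'=2$. In the same way, $|\Omega\cap\{|y_l|<r\}|\le Cr$ for $r\le t$.

In $\Omega\setminus B$, consider the layers
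\[
\mathcal L_{-1}=\{|y_{-1}|<t,\ y_0>t\},\qquad\mathcal L_0=\{|y_0|<t\},\qquad\mathcal L_l=\{|y_l|<t,\ k_l\ne0\}\quad(l\ge1).
\]
By (a) and (b), they are disjoint, they lie in $\{\rho>2t\}$, and $\partial\mathcal L_l\subset B\cup\{|y_l|=t\}$. Outside $B$ and the closed layers, $e^{i\phi}$ is locally $\pm i$ or $\pm i\nabla\rho$, so it is divergence-free. In $\mathcal L_l$ we have
\begin{equation}\label{sym}
\phi=\alpha+\theta\,\Theta(y_l),\qquad|\theta|+|\nabla\theta|+|\nabla\alpha|\le C,\qquad ie^{i\alpha}\cdot\nabla y_l=0 .
\end{equation}
For $l=-1$ this holds with $\alpha=0$. For $l\ge1$ it holds with $\alpha\in g+\frac\pi2+\pi\Z$. For $l=0$, set $\zeta=-\frac\pi2\partial_1Z$, $\alpha=(g+\zeta)/2$ and $\theta=(\zeta-g)/2$. Since $e^{ig}=-i\nabla\rho$ and $e^{i\zeta}=-i\nabla Z$, we find $\nabla y_0=2\sin\theta\,e^{i\alpha}$, as required.

Write $e^{i\phi}=e^{i\alpha}\cos(\theta\Theta)+ie^{i\alpha}\sin(\theta\Theta)$. By \eqref{sym}, the second term has bounded divergence. Hence, in $\mathcal L_l$,
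\begin{equation}\label{charge}
\dv e^{i\phi}=\dv\Big(e^{i\alpha}\big[\cos(\theta(1-\beta(y_l)))-\cos\theta\big]\Big)+O(1).
\end{equation}

\emph{Step 3: The stray field of the walls.} Let $\chi$ be a cut-off function with $\chi=0$ on $B$, $\chi=1$ outside $B'$, and $|\nabla\chi|\le C/t$. On $\mathcal L_l\times[0,\infty)$ set $R=(y_l^2+x_3^2)^{1/2}$ and
\[
\Phi=\chi\,e^{i\alpha}\big[\cos(\theta(1-\beta(R)))-\cos\theta\big].
\]
Extended by zero, $\Phi$ is Lipschitz and compactly supported in the closed half-space. It satisfies
\[
|\nabla\Phi|\le C|\beta'(R)|+C(1+|\nabla\chi|)\one_{\{R<t\}}.
\]
The set $\{R<r\}$ has volume at most $Cr^2$ for $r\le t$. Therefore the trace $\Phi_0=\Phi(\cdot,0)$ satisfies
\begin{equation}\label{QPhi}
Q(\dv\Phi_0)\le\frac12\int|\xi||\hat\Phi_0|^2\le\frac12\int_{\R^3_+}|\nabla\Phi|^2\le\frac C{\log^2t}\int_{\{t^2<R<t\}}R^{-2}+Ct\le\frac C{|\log t|}.
\end{equation}

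\emph{Step 4: The vortex cores.} Let $\vartheta_j$ be a branch of $\arg(x-a_j)$ in $\Omega$. As $\dO$ is $C^{1,1}$, the function $\f_0-\sum d_j\vartheta_j$ is Lipschitz on $\dO$. Let $\f_1$ be a Lipschitz extension of it to $\Omega$, and put
\[
\f_2=\f_1+\sum_jd_j\min(1,|x-a_j|/\eps)\,\vartheta_j,\qquad\f=\f_2+\min\big(1,(\rho/t-1)_+\big)(\phi-\f_2).
\]
On $\dO$, the bounded function $\f$ equals $\f_0$ except on arcs of total length $O(\eps)$. This proves the first estimate and bounds the boundary term of $\G_\eps(\f)$ by $C$.

Let $r_a=\dist(\cdot,\{a_j\})$. Then $|\nabla\f_2|\le C/\eps$ where $r_a<\eps$, and $|\nabla\f_2|\le1/r_a+C$ elsewhere. Since $\Hh(\Omega\cap\partial B_r(a_j))\le\pi r+Cr^2$, we get $\int|\nabla\f_2|^2\le N\pi\Le+C$. Now $\f=\f_2$ for $\rho\le t$ and $|\nabla\f|\le Ct^{-2}$ for $\rho>t$. This proves the second estimate.

In $\{\rho<2t\}\setminus B$, integration along normals gives $|\f_2-\phi|\le Ct/r_a$. Hence $|\nabla\f|\le C/r_a+C\mathfrak m\one_B$ in $\{\rho<2t\}$. Together with \eqref{charge}, this yields
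\[
\dv e^{i\f}=\dv\Phi_0+f_1+f_2 .
\]
Here $|f_1|\le C/r_a$, the function $f_1$ vanishes outside a set of area $Ct$, and $|f_2|\le C\mathfrak m\one_{B'}$. By H\"older's inequality and $1/r_a\in L^{3/2}$, we have $Q(f_1)\le C\|f_1\|_{4/3}^2\le Ct^{1/6}$. By \eqref{morrey} and a dyadic decomposition, $\int_\Omega\mathfrak m(y)|x-y|^{-1}dy\le C|\log t|$ for all $x$. Thus $Q(f_2)\le C|\log t|\int_{\Omega\cap B'}\mathfrak m\le Ct|\log t|$. With \eqref{QPhi}, this proves the third estimate.
\end{proof}

\section{Three-dimensional model}

\subsection{Estimates for the stray field}

The field $\nabla u$ is an orthogonal projection of $m\one_{\Omega_h}$. So $S_h^{1/2}$ is a seminorm on $L^2(\Omega_h,\R^3)$, and
\begin{equation}\label{proj}
S_h(m)^{1/2}\le\eta^{-1}\|m\|_h .
\end{equation}
Let $g_0(t)=(1-e^{-t})/t$. For a field $(v,v_3)$ independent of $x_3$, we have the classical formula (see \cite{DKMO} or \cite[Section 1.3]{IL})
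\[
S_h(v,v_3)=\lambda Q_h(\mu(v))+S^\perp_h(v_3),
\]
where
\[
Q_h(\mu)=\int\frac{1-g_0(h|\xi|)}{h|\xi|^2}|\hat\mu|^2=\frac1{h^2}\int_0^h\!\!\int_0^hP_{|s-t|}(\mu)\,ds\,dt,\qquad S_h^\perp(v_3)=\frac1{\eta^2}\int g_0(h|\xi|)|\widehat{v_3\one_\Omega}|^2 .
\]

\begin{lemma}\label{stray}
Let $(v,v_3)\in H^1(\Omega,\R^3)$. Put $f=\dv v$ in $\Omega$ and $\sigma=v\cdot\nu$ on $\dO$. Let $0<h<\ell\le1$ and $0<\theta<1$. Then, with $C=C(\Omega)$,
\begin{align}
Q_h(\mu(v))&\ge P_\ell(\mu(v))+(1-\theta)\Big(\frac1{2\pi}\log\frac\ell h-C\Big)\|\sigma\|_2^2-\frac{C\ell}\theta\|v\|_{H^1}^2,\label{Sa}\\
Q_h(\mu(v))&\le Q(f)+\Big(\frac{|\log h|}{2\pi}+C\Big)\|\sigma\|_2^2+C\|f\|_{3/2}\|\sigma\|_4,\label{Sb}\\
\|v_3\|_2^2&\le C\eta^2S_h^\perp(v_3)+h^2\|\nabla v_3\|_2^2.\label{Sc}
\end{align}
If moreover $V\in W^{1,3/2}(\Omega,\R^2)$ and $V\cdot\nu=0$, then $Q(f)^{1/2}$ and $P_\ell(\mu(v))^{1/2}$ both differ from $Q(\dv V)^{1/2}$ by at most
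\begin{equation}\label{Sd}
C\ell^{1/6}\big(\|f\|_{3/2}+\|\dv V\|_{3/2}\big)+C\ell^{-1/2}\big(\|v-V\|_2+\|\sigma\|_1\big).
\end{equation}
\end{lemma}

\begin{proof}
We identify $\sigma$ with the measure $\sigma\Hh\llcorner\dO$.

\emph{Proof of \eqref{Sa}.} We have $Q_h\ge P_h=P_\ell+\mathcal R$, where the form $\mathcal R$ has a Fourier multiplier with values in $[0,\ell/2]$. Hence
\[
\mathcal R(f-\sigma)\ge(1-\theta)\mathcal R(\sigma)-\theta^{-1}\ell\|f\|_2^2 .
\]
The kernel of $\mathcal R$ is $K(r)=\frac1{4\pi}\big((r^2+h^2)^{-1/2}-(r^2+\ell^2)^{-1/2}\big)$. It is positive and decreasing, and $K(r)\le\ell/r^2$. Chords are shorter than arcs, so for $x\in\dO$,
\[
\int_\dO K(|x-y|)\,d\Hh(y)\ge\int_{-L/2}^{L/2}K(|s|)\,ds\ge\frac1{2\pi}\log\frac\ell h-C .
\]
Now use $2\sigma(x)\sigma(y)=\sigma(x)^2+\sigma(y)^2-|\sigma(x)-\sigma(y)|^2$. This gives
\[
\mathcal R(\sigma)\ge\Big(\frac1{2\pi}\log\frac\ell h-C\Big)\|\sigma\|_2^2-C\ell\|\sigma\|^2_{H^{1/2}(\dO)}.
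\]
Finally $\|\sigma\|_{H^{1/2}}\le C\|v\|_{H^1}$, because $\nu$ is Lipschitz.

\emph{Proof of \eqref{Sb}.} The kernel of $Q_h$ lies between $0$ and $1/(4\pi|x-y|)$, and $Q_h(f)\le Q(f)$. A chord subtending an arc of length $r\le L/2$ has length at least $r\max(c,1-Cr)$. Therefore, for $x\in\dO$ and $0<s\le1$,
\[
\int_\dO(|x-y|^2+s^2)^{-1/2}d\Hh(y)\le2|\log s|+C .
\]
Schur's test and averaging give $Q_h(\sigma)\le(\frac1{2\pi}|\log h|+C)\|\sigma\|_2^2$. For the cross term, H\"older's inequality gives $\int_\dO|\sigma(y)||x-y|^{-1}\le C\|\sigma\|_4\dist(x,\dO)^{-1/4}$. The last factor belongs to $L^3(\Omega)$.

\emph{Proof of \eqref{Sc}.} Let $\tilde v_3$ be the image of $v_3$ under an extension operator that is bounded on $L^2$ and on $H^1$. Apply Plancherel's theorem and the Cauchy-Schwarz inequality to $\|v_3\|_2^2=\int v_3\one_\Omega\,\tilde v_3$. Since $1/g_0(t)\le2+t^2$, we get
\[
\|v_3\|_2^4\le C\eta^2S_h^\perp(v_3)\big(\|v_3\|_2^2+h^2\|\nabla v_3\|_2^2\big).
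\]
This proves \eqref{Sc} when $\|v_3\|_2\ge h\|\nabla v_3\|_2$. The other case is trivial.

\emph{Proof of \eqref{Sd}.} Since $1-e^{-t}\le t^{1/3}$ and $L^{3/2}(\R^2)\subset\dot H^{-1/3}$, we have $0\le Q(f)-P_\ell(f)\le C\ell^{1/3}\|f\|_{3/2}^2$. The same holds for $\dv V=\mu(V)$. It remains to use $P_\ell(\sigma)\le\ell^{-1}\|\sigma\|_1^2$ and to apply \eqref{PL2} to $v-V$.
\end{proof}

\subsection{Reduction to a nonlocal two-dimensional model}

The reduced DMI energy is
\[
\D_h(\f)=-2\int_\Omega\delta^h\cdot\nabla\f-\int_\Omega|\omega^h\wedge(e^{i\f},0)|^2 .
\]
Its first term equals $-2\int_\dO\f\,\delta^h\cdot\nu$, so it depends only on the trace of $\f$.

\begin{theorem}\label{red}
Assume \eqref{R}.
\begin{itemize}
\item[(i)] Let $\E_h(m_h)\le C\Le$. There are $\eps'=(1+o(1))\eps$ and $V_h=e^{i\f_h}$ with $\G_{\eps'}(\f_h)\le C\Le$ such that
\[
\|m_h-(V_h,0)\|_h+\|\overline m_h-(V_h,0)\|_{L^2(\dO)}+\|\J(\overline m'_h)-\J(V_h)\|_*\to0
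\]
and
\begin{equation}\label{low}
\E_h(m_h)\ge\G_{\eps'}(\f_h)+\D_h(\f_h)+\lambda P_{\eps^3}(\mu(V_h))+\|\partial_3m_h-\omega^h\wedge m_h\|_h^2-o(1).
\end{equation}
\item[(ii)] Assume \eqref{opt}, and let $V_h=e^{i\f_h}$ with $\G_\eps(\f_h)\le C\Le$. There are $m_h\in H^1(\Omega_h,\mathbb S^2)$ such that $\|m_h-(V_h,0)\|_h+\|\J(\overline m_h')-\J(V_h)\|_*\to0$ and
\begin{equation}\label{up}
\E_h(m_h)\le\G_\eps(\f_h)+\D_h(\f_h)+\lambda Q(\dv V_h)+o(1).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
We write $m=m_h$, $\overline m=(v,v_3)$, $\nabla'=(\partial_1,\partial_2)$ and $X=\|\nabla m\|_h^2$.

\smallskip
\emph{Step 1: A priori bound.} Poincar\'e's inequality in $x_3$ and \eqref{proj} give
\begin{equation}\label{avg}
\|m-\overline m\|_h\le hX^{1/2},\qquad|S_h(m)^{1/2}-S_h(\overline m)^{1/2}|\le(h\lambda X)^{1/2}.
\end{equation}
By \eqref{Sc},
\begin{equation}\label{Y}
Y:=\|\nabla'm_3\|_h^2+\eta^{-2}\|m_3\|_h^2\le\|\nabla'm_3\|_h^2+CS_h^\perp(v_3)+Ch\lambda X .
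\end{equation}
Let $T$ be the part of the DMI energy that involves $D_{jk}$ with $j,k\le2$. Its density is a combination of the expressions $2m_3\partial_jm_k-\partial_j(m_3m_k)$, $j,k\le2$. The trace inequality gives $h^{-1}\int_{\dO\times(0,h)}m_3^2\le C\eta Y$. By the divergence theorem and \eqref{R},
\begin{equation}\label{Test}
|T|\le o(\eta^{-1/2})\big(\eta(XY)^{1/2}+(\eta Y)^{1/2}\big)\le o(1)\,(1+Y+\eta X).
\end{equation}
The other DMI terms are at most $C(|\delta^h|+|\omega^h|)X^{1/2}$ in absolute value. As $Y\le C(X+S_h(m))$, we conclude that $X+S_h(m)\le C\Le$.

\smallskip
\emph{Step 2: Averaging.} Completing the square in $\partial_3m$ gives
\begin{align*}
\E_h(m)={}&\|\nabla'm'\|_h^2+\|\nabla'm_3\|_h^2+T+\frac2h\int_{\Omega_h}\delta^h\cdot\nabla'm'\wedge m'\\
&+\|\partial_3m-\omega^h\wedge m\|_h^2-\|\omega^h\wedge m\|_h^2+S_h(m).
\end{align*}
By Jensen's inequality, the first term is at least $\int_\Omega|\nabla v|^2$. By \eqref{avg}, the term with $\delta^h$ equals $2\int_\Omega\delta^h\cdot\nabla v\wedge v+o(1)$, and $S_h(m)=\lambda Q_h(\mu(v))+S_h^\perp(v_3)+o(1)$. By \eqref{Y} and \eqref{Test},
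\[
\|\nabla'm_3\|_h^2+S_h^\perp(v_3)+T\ge-o(1).
\]
Apply \eqref{Sa} with $\ell=\eps^3$ and $\theta=\eps$, and define $\eps'$ by
\[
\frac1{2\pi\eps'}=\lambda(1-\eps)\Big(\frac1{2\pi}\log\frac{\eps^3}h-C\Big).
\]
Then $\eps'/\eps\to1$, because $\Le\ll|\log h|$. The last term of \eqref{Sa} contributes $O(\lambda\eps^2\Le)=o(1)$. Hence
\begin{equation}\label{lowv}
\begin{split}
\E_h(m)\ge{}&\int_\Omega\big(|\nabla v|^2+2\delta^h\cdot\nabla v\wedge v\big)+\frac1{2\pi\eps'}\int_\dO(v\cdot\nu)^2+\lambda P_{\eps^3}(\mu(v))\\
&+\|\partial_3m-\omega^h\wedge m\|_h^2-\|\omega^h\wedge m\|_h^2-o(1).
\end{split}
\end{equation}

\emph{Step 3: Passing to unit vector fields.} We have
\[
\int_\Omega(1-|v|^2)=\|v_3\|_2^2+\|m-\overline m\|_h^2\le h^{1+o(1)} .
\]
With $\tilde\eta=h^{1/4}$, the potential term of $E_{\eps',c_0\tilde\eta}(v)$ is therefore $o(1)$. By Step 1 and \eqref{Sa}, $E_{\eps',\tilde\eta}(v)\le C\Le$. Theorem \ref{A} provides $V_h=e^{i\f_h}$, and $\|m-(V_h,0)\|_h$ is bounded by a positive power of $h$. On $\dO$ we use $v_3^2\le1-|v|^2$ to control the third component.

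The integral $\int\delta^h\cdot\nabla v\wedge v$ is $\J(v)$ tested with the linear function $\zeta$ such that $\nabla^\perp\zeta=\delta^h$. So it changes by $o(1)$ when $v$ is replaced by $V_h$. The same is true of $\lambda P_{\eps^3}(\mu(v))$, by \eqref{PL2}. Since $\nabla V_h\wedge V_h=-\nabla\f_h$, inequality \eqref{lowv} gives \eqref{low}.

\smallskip
\emph{Step 4: Proof of (ii).} Let $R(x_3)\in SO(3)$ be the flow of $\dot y=\omega^h\wedge y$, and set $m_h=R(x_3)(V_h,0)$. Then
\[
\partial_3m_h=\omega^h\wedge m_h,\qquad|\nabla'm_h|=|\nabla\f_h|,\qquad|\omega^h\wedge m_h|=|\omega^h\wedge(V_h,0)| .
\]
For $j=1,2$ we have $D_j\cdot\partial_jm_h\wedge m_h=-(D_j\cdot Re_3)\,\partial_j\f_h$. Since $|R-\mathrm{Id}|\le h^{1+o(1)}$ and $|D_j|\le h^{-1/4+o(1)}$, estimate \eqref{proj} gives
\[
\E_h(m_h)\le\int_\Omega|\nabla\f_h|^2+\D_h(\f_h)+(1+h^{1/2})\lambda Q_h(\mu(V_h))+o(1).
\]
Now apply \eqref{Sb}. Here $\|\sigma\|_4^4\le\|\sigma\|_2^2\le C\eps\Le$, and $\lambda\le\Le^2$ by \eqref{opt}. So all the error terms are $o(1)$, and \eqref{up} follows. Finally, $\overline m'_h=A_hV_h$ for a constant matrix with $|A_h-\mathrm{Id}|\le h^{1+o(1)}$. Thus $\J(\overline m_h')=(\det A_h)\J(V_h)$, which gives the claim on the Jacobians.
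\end{proof}

\subsection{Gamma-convergence of the three-dimensional energy}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Apply Theorem \ref{B}(i) to the liftings $\f_h$ of Theorem \ref{red}(i). Pass to a subsequence on which the added multiples of $\pi$ have constant parity. After changing $\f_h$ by multiples of $2\pi$, we then have $\f_h\to\f_0$ in $L^2(\dO)$ for a boundary lifting $\f_0$. This gives the convergence of the Jacobians and of the traces. Since $|\D_h(\f_h)|\le C(|\delta^h|+|\omega^h|^2)\ll\Le$, the lower bound follows from \eqref{low}.

(ii) Suppose first that $(a,d)$ is simple. Apply Proposition \ref{walls} with $t=\min(t_0,\lambda^{-1/8})$, which is at least $\eps$ for small $h$. Then $t^{-4}+\lambda/|\log t|\le C(1+\Lambda)$. Theorem \ref{red}(ii) gives $m_h$ with $\J(\overline m'_h)\to J_{a,d}$ and
\begin{equation}\label{upL}
\E_h(m_h)\le N\pi\Le+C(1+\Lambda+|\delta^h|).
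\end{equation}
In general, $J_{a,d}$ is a $\|\cdot\|_*$-limit of measures of simple configurations with $\sum|d_j|$ points. A diagonal argument and (i) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) As above, $\f_h\to\f_0$ in $L^2(\dO)$ for a subsequence, where $\f_0$ is a boundary lifting of the given configuration. By \eqref{D}, $\D_h(\f_h)$ is bounded. Put $\psi_h=\f_h-H\f_h$. By \eqref{low} and \eqref{split}, Theorem \ref{B}(ii) applies to $H\f_h$. Hence $(a,d)$ is simple. Since $\log(\eps'/\eps)\to0$, we also get
\[
\G_{\eps'}(\f_h)\ge N\pi\Le+W_\Omega(a,d)+N\gamma_0+\int_\Omega|\nabla\psi_h|^2-o(1).
\]
Thus $\psi_h$ is bounded in $H_0^1(\Omega)$, and a subsequence converges weakly to some $\psi$. Then $\f_h\to\f_*+\psi$ in $L^2(\Omega)$. This proves \eqref{conv}. With $V=e^{i(\f_*+\psi)}$, it also gives
\[
\D_h(\f_h)\to-\int_\Omega\big(2\delta\cdot\nabla\f_*+|\omega\wedge(V,0)|^2\big).
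\]
The Fourier transforms of $\mu(V_h)$ converge pointwise to that of $\mu(V)=(\dv V)\one_\Omega$. By Fatou's lemma, $\liminf P_{\eps^3}(\mu(V_h))\ge Q(\dv V)$. Inserting these facts in \eqref{low} proves the lower bound.

(ii) Let $\f_\eps$ be the harmonic functions of Theorem \ref{B}(iii), and put $\f_h=\f_\eps+\psi$ and $V_h=e^{i\f_h}$. By \eqref{split},
\[
\G_\eps(\f_h)-N\pi\Le\to W_\Omega(a,d)+N\gamma_0+\int_\Omega|\nabla\psi|^2 .
\]
The maps $V_h$ converge to $V=e^{i(\f_*+\psi)}$ in $L^2(\Omega)$ and in $L^2(\dO)$. They are bounded in $W^{1,3/2}(\Omega)$, by Theorem \ref{B}(ii). Letting $h\to0$ and then $\ell\to0$ in \eqref{Sd}, we get $Q(\dv V_h)\to Q(\dv V)$. The term $\D_h(\f_h)$ converges as in (i). Now \eqref{up} gives the upper bound, and (i) turns it into a limit.
\end{proof}

\subsection{The minimal energy}

\begin{proof}[Proof of Theorem \ref{T3}]
Minimisers of $\E_h$ exist by the direct method, see \cite[Corollary 3.2]{IL}.

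\smallskip
\emph{Step 1: Lower bound for the excess.} Let $\E_h(m_h)\le C\Le$, and take $\f_h$ from Theorem \ref{red}(i). By \eqref{D}, $|\D_h(\f_h)|\le C(1+\|\nabla\f_h\|_{3/2})$. So Lemma \ref{coer} and \eqref{low} give
\begin{equation}\label{exc}
\E_h(m_h)-2\pi\Le\ge\tfrac12\big(\G_{\eps'}(\f_h)-2\pi\Le\big)+\lambda P_{\eps^3}(\mu(V_h))-C .
\end{equation}
We claim that if $\lambda\to\infty$, then for small $h$,
\begin{equation}\label{lowL}
\E_h(m_h)\ge2\pi\Le+c\Lambda .
\end{equation}
We may assume that the left-hand side of \eqref{exc} is at most $\lambda$. Then $\|\nabla\f_h\|_{3/2}^2\le C\lambda$, by Lemma \ref{coer}. Apply Lemma \ref{flow} with $r=\lambda^{-3}\ge\eps^3$. Its first two terms tend to $0$, so
\[
P_{\eps^3}(\mu(V_h))\ge P_r(\mu(V_h))\ge c/\log\lambda .
\]
The bracket in \eqref{exc} is bounded below by Lemma \ref{coer}, and \eqref{lowL} follows.

This proves (iii). Indeed, along a subsequence contradicting either assertion we would have $\lambda\to\infty$ and $\min\E_h\le C\Le$, so \eqref{lowL} would apply.

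\smallskip
\emph{Step 2: Lower bound in (i).} Assume \eqref{opt}, and let $m_h$ be minimisers. By \eqref{upL} and \eqref{exc}, $\G_{\eps'}(\f_h)\le(2\pi+o(1))\Le$. Apply Proposition \ref{unif}(i) to $H\f_h$, with $\eps'$ in place of $\eps$. It gives pairs $a^h$ and boundary liftings, whose harmonic extensions we denote by $\f_*^h$. Put $\psi_h=\f_h-H\f_h$ and $V^h=e^{i(\f_*^h+\psi_h)}$. By \eqref{split} and \eqref{frac},
\begin{equation}\label{close}
\|\f_h-\f_*^h\|_{L^2(\dO)}+\|V_h-V^h\|_{L^2(\Omega)}\le C\eps^{1/5},\qquad\|\nabla V_h\|^2_{3/2}+\|\nabla V^h\|_{3/2}^2\le C\Le .
\end{equation}
Use \eqref{Sd} with $\ell=\eps^{1/5}$, and recall that $\lambda\le\Le^2$. We obtain
\begin{equation}\label{Qclose}
\lambda P_{\eps^3}(\mu(V_h))\ge\lambda P_\ell(\mu(V_h))=\lambda Q(\dv V^h)+o(1),\qquad\lambda Q(\dv V_h)=\lambda Q(\dv V^h)+o(1).
\end{equation}
Moreover, \eqref{close}, \eqref{D} and the uniform bound on $\|\nabla\f_*^h\|_{3/2}$ give
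\begin{equation}\label{Dclose}
\D_h(\f_h)=-\int_\Omega\big(2\delta\cdot\nabla\f_*^h+|\omega\wedge(V^h,0)|^2\big)+o(1).
\end{equation}
Now \eqref{low}, \eqref{split} and Proposition \ref{unif}(i) yield
\[
\min\E_h\ge2\pi\Le+2\gamma_0+\W_\lambda(a^h,\psi_h)-o(1)\ge2\pi\Le+2\gamma_0+w(\lambda)-o(1).
\]

\emph{Step 3: Upper bound in (i).} By Step 2 and \eqref{upL}, $w(\lambda)\le C(1+\Lambda)\ll\Le$. Also $w$ is bounded below, because $W_\Omega$ is bounded below on pairs. Choose pairs $a^h$ and $\psi_h\in H_0^1(\Omega)$ with $\W_\lambda(a^h,\psi_h)=w(\lambda)+o(1)$. Then $W_\Omega(a^h)$ and $\int|\nabla\psi_h|^2$ are both $o(\Le)$.

Let $\f_\eps$ be given by Proposition \ref{unif}(ii), and put $\f_h=\f_\eps+\psi_h$ and $V_h=e^{i\f_h}$. Then \eqref{close} holds again, and so do \eqref{Qclose} and \eqref{Dclose}. By \eqref{up} and \eqref{split},
\[
\min\E_h\le2\pi\Le+2\gamma_0+\W_\lambda(a^h,\psi_h)+o(1).
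\]
This proves (i).

\smallskip
\emph{Step 4: Proof of (ii).} Let $\lambda_n\to\infty$ be any sequence. Choose $h_n\to0$ with $\log|\log h_n|\ge\lambda_n$, set $\eta_n^2=h_n/\lambda_n$, and take a constant tensor $D$ with the given $\delta$ and $\omega$. Then \eqref{R}, \eqref{D} and \eqref{opt} hold. By (i), \eqref{upL} and \eqref{lowL}, the quantity $w(\lambda_n)\log\lambda_n/\lambda_n$ stays between two positive constants for large $n$. As the sequence was arbitrary, (ii) follows.
\end{proof}

\end{document}
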